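\documentclass[11pt,a4paper]{amsart}

\usepackage{a4,amssymb}

\title[Minimal Lagrangian tori of every even spectral genus.]%
{A short proof that minimal Lagrangian tori in $\CP^2$ occur in every even
spectral genus.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\caB}{\mathcal{B}}
\newcommand{\caL}{\mathcal{L}}
\newcommand{\caN}{\mathcal{N}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\res}{Res}

\newtheorem{theor}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}
\begin{abstract}
Carberry and McIntosh proved that $\CP^2$ contains minimal tori of every
spectral genus and minimal Lagrangian tori of every even spectral genus, so
that both come in real families of every dimension. We give a short proof.
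The periods of the spectral curve are obtained from one linear equation on
the Riemann sphere, and their non-degeneracy reduces to the invertibility of
the matrix with $1$ on the diagonal and $2$ elsewhere.
\end{abstract}

\maketitle

\section{Introduction.}
A special Lagrangian cone in $\C^3$ whose link is a torus projects to a
minimal Lagrangian torus in $\CP^2$, and every such torus arises in this way,
possibly after passing to a three-fold cover \cite{McI03}. These cones serve
as local models for singular special Lagrangian 3-folds (see \cite{Has}), so
one would like to know how many there are. The theory of integrable systems
turns this into a question about algebraic curves. A non-isotropic minimal
torus in $\CP^2$ is encoded by a three-sheeted cover $\lambda:X\to\CP^1$, its
spectral curve, together with a line bundle on $X$. Every spectral curve
produces minimal immersions of $\R^2$, but they close up into tori only if a
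transcendental condition on the periods of $X$ holds. Carberry and McIntosh
showed that this condition can be met in every genus. Our purpose is to give
a simpler proof of their two theorems.

\begin{theor}[\cite{CM}]
\label{th:genus}
Let $g\geq 1$. There is a countably infinite set of spectral curves of genus
$g$ which yield mutually non-congruent minimally immersed tori in $\CP^2$. If
$g$ is even, there is such a set for which the tori are also Lagrangian.
\end{theor}

Varying the line bundle over each of these curves gives the second theorem.

\begin{theor}[\cite{CM}]
\label{th:dim}
If $g>2$, countably many spectral curves of genus $g$ each carry a family of
non-congruent minimally immersed tori in $\CP^2$ of real dimension $g-2$. If
$g>4$ is even, countably many each carry a family of non-congruent immersed
minimal Lagrangian tori of real dimension $g/2-2$.
\end{theor}

The Lagrangian cases $g=2$ and $g=4$ go back to Castro \& Urbano \cite{CasU}
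and Joyce \cite{Joy}. The strategy of opening nodes and applying the inverse
function theorem was first used for hyperelliptic spectral curves
\cite{EKT,Jag,Car}; see \cite{Ogi} for recent work on that case. From
\cite{CM} we take the choice of a rational curve with $g$ nodes as starting
point, and the reduction of the Jacobian determinant to a $g\times g$ block.
The work in \cite{CM} lies in three steps. Analyticity at the nodal curve is
deduced from Fay's variational formulas \cite{Fay}. The derivatives are then
found by varying differentials of the first and third kinds on auxiliary
elliptic curves. Finally, the determinant is continued to complex node
positions and studied at infinity. We replace all three steps, using little
more than Cauchy's formula.

Several of our tools have precedents. Expressing periodicity through
integrals of the second kind is standard for tori in $S^3$ \cite{Hit}, and
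differentiating such an integral at fixed $\lambda$ is the basic device of
Whitham deformations \cite{GS}. Our linear equation is an elementary relative
of the jump problem of \cite{GKN,HN}. Matrices with one constant on the
diagonal and another off it are familiar from the non-degeneracy of
frequencies for the nonlinear Schr\"odinger equation \cite{KP}.

The argument runs as follows. In section 2 we recall McIntosh's
correspondence between tori and spectral data, which is also the starting
point of \cite{CM} and is the only result about minimal surfaces that we use.
We build $X$ by attaching $g$ handles to a sphere, with positions $\theta_j$
and sizes $t_j$. A linear equation on the sphere then defines periods
$\beta_1,\ldots,\beta_g\in\C$, and $X$ yields tori whenever these all lie in
the dense subfield $\Q(e^{2\pi i/3})$ of $\C$. At $t=0$ the parameters
$\theta_j$ control the arguments of the $\beta_j$, so it remains to see that
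the $t_j$ control their absolute values. In section 3 we read off the
derivatives $\partial\log|\beta_m|/\partial t_j$ from one rational function.
In section 4 we let the nodes approach each other, and these derivatives tend
to $1/4$ for $m=j$ and $1/2$ for $m\neq j$. The same limit settles the
Lagrangian case.

\section{Spectral curves and their periods.}

Throughout, $\alpha=2\pi/3$ and $\eps=e^{i\alpha}$.

\subsection{The periodicity condition.}
By a \emph{spectral curve} of genus $g$ we mean a compact Riemann surface $X$
of genus $g$ equipped with
\begin{itemize}
\item a meromorphic function $\lambda$ with divisor $3P_0-3P_\infty$,
unbranched over the unit circle;
\item an antiholomorphic involution $\rho$ which covers
$\lambda\mapsto\bar\lambda^{-1}$ and fixes each point over the unit circle.
\end{itemize}
Let $O_0,O_1,O_2$ be the points over $\lambda=1$. Let $V_X$ be the real
vector space of meromorphic differentials $\omega$ which have at most simple
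poles at the $O_k$, have no other poles, and satisfy
$\rho^*\omega=-\bar\omega$. It has dimension $g+2$. The integral homology
classes of $X\setminus\{O_0,O_1,O_2\}$ which are reversed by $\rho$ define,
by integration, a lattice $\Lambda\subset V_X^*$.

Choose a local coordinate $\zeta$ at $P_0$ with $\zeta^3=\lambda$ and put
$\omega(P_0)=\res_{P_0}\zeta^{-1}\omega$. The real and imaginary parts of
$\omega\mapsto\omega(P_0)$ span a plane $W_X\subset V_X^*$. We call $W_X$
\emph{rational} if it is spanned by elements of $\Lambda\otimes\Q$.

Let $J_R$ be the identity component of
$\{L\in\mathrm{Jac}(X):\overline{\rho_*L}\cong L^{-1}\}$. It is a real torus
of dimension $g$, and restriction to holomorphic differentials maps
$V_X^*/\Lambda$ onto it. Let $R_+$ be the part of the ramification divisor of
$\lambda$ lying over $|\lambda|<1$, and set $\caN=\caO_X(R_+)\otimes J_R$.

\begin{theor}[McIntosh \cite{McI95,McI96,McI01,McI03}]
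\label{th:data}
Let $X$ be a spectral curve of genus $g$.
\begin{enumerate}
\item[(i)] Each $\caL\in\caN$ determines a minimal immersion $\R^2\to\CP^2$.
It is doubly periodic exactly when $W_X$ is rational.
\item[(ii)] If $g=2p$ and $X$ has a holomorphic involution which covers
$\lambda\mapsto-\lambda$ and commutes with $\rho$, then the immersion is
Lagrangian for all $\caL$ in a translate, within $\caN$, of a
$p$~dimensional subtorus of $J_R$.
\item[(iii)] In the doubly periodic case the congruence class of the torus,
with its base point, determines $(X,\lambda,\caL)$ up to isomorphism. Moving
the base point translates $\caL$ along the image of $W_X$ in $J_R$.
\end{enumerate}
\end{theor}

Our task is therefore to find curves for which $W_X$ is rational.

\subsection{A family of curves and a linear equation.}
Let $\zeta=e^{i\phi}$ be the coordinate on a Riemann sphere, and put
$\lambda=\zeta^3$. We write functions of $\zeta$ also as $2\pi$-periodic
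functions of $\phi$. Fix $a\in\R^g$ such that the points $e^{3ia_j}$ are
distinct and different from $1$. Set
\[
D_j=\{|\phi-a_j|<2\delta\},\qquad U_j=\{\delta<|\phi-a_j|<2\delta\},
\]
with $\delta$ so small that $\phi\mapsto e^{3i\phi}$ embeds the closures of
the $D_j$ disjointly in $\C\setminus\{1\}$. Let $S$ be the $\zeta$-sphere
with the $2g$ closed discs $|\phi-(a_j\pm\alpha)|\leq\delta$ removed. For
$(\theta,t)\in\R^g\times\R^g$ near $(a,0)$ the binomial series
\begin{equation}
\label{eq:w}
w_j(\phi)=\sqrt{(\phi-\theta_j)^2+t_j}
=(\phi-\theta_j)+\frac{t_j}{2(\phi-\theta_j)}+\cdots
\end{equation}
converges uniformly on $U_j$.

When every $t_j$ is positive, for which we write $t>0$, each
\[
N_j=\{(\phi,w)\in D_j\times\C:\ w^2=(\phi-\theta_j)^2+t_j\}
\]
is an annulus. Attach it to $S$ by identifying $(\phi,\pm w_j(\phi))$ with
$\zeta=e^{i(\phi\pm\alpha)}$ for $\phi\in U_j$. This gives a sphere with $g$
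handles, $X=X(\theta,t)$. The function $\lambda$ extends over $N_j$ as
$e^{3i\phi}$, and $\rho:\zeta\mapsto\bar\zeta^{-1}$ extends as
$(\phi,w)\mapsto(\bar\phi,\bar w)$. Apart from $0$ and $\infty$, the branch
values of $\lambda$ are
\begin{equation}
\label{eq:branch}
\exp(3i\theta_j\pm3\sqrt{t_j}),\qquad j=1,\ldots,g,
\end{equation}
and these are off the unit circle. Since $w$ is real whenever $\phi$ is,
$\rho$ fixes all points over that circle. So $X$ is a spectral curve of genus
$g$, with $P_0,P_\infty,O_k$ at $\zeta=0,\infty,\eps^k$.

Let $A_j$ be the circle $|\phi-(a_j+\alpha)|=3\delta/2$ in $S$ and let $C_k$
be a small circle about $O_k$, all positively oriented. These cycles are
reversed by $\rho$, so we may view them as elements of $\Lambda$, where
$C_0+C_1+C_2=0$. An element of $V_X$ with no residues and no $A$-periods is
zero. Hence $A_1,\ldots,A_g,C_0,C_1$ is a basis of $V_X^*$.

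Write $H(\Omega)$ for the Banach space of bounded holomorphic functions on
$\Omega$, and let $\caB=\C\zeta\oplus\C\zeta^{-1}\oplus H(S)$. Our linear
equation, in the unknowns $q\in\caB$, $f_j,h_j\in H(D_j)$ and $\beta_j\in\C$,
is
\begin{equation}
\label{eq:glue}
q(\phi\pm\alpha)=f_j(\phi)\pm\bigl(\beta_j+w_j(\phi)h_j(\phi)\bigr),
\qquad\phi\in U_j,\quad j=1,\ldots,g.
\end{equation}
For $t>0$ it makes $q$ an abelian integral on $X$ whose period through the
$j$-th handle is $2\beta_j$. However, the equation is meaningful for $t_j$ of
any sign. The reciprocity law relates its solutions to $W_X$.

\begin{lem}
\label{lem:recip}
Let $t>0$. For any solution of \eqref{eq:glue}, the vector
\[
\xi=\sum_{j=1}^g2\beta_jA_j+\sum_{k=0}^2q(O_k)C_k
\]
lies in $W_X\otimes\C$. If $q$ has no poles then $\xi=0$.
\end{lem}

\begin{proof}
Let $\omega\in V_X$, and let $A_j'$ be the positively oriented circle
$|\phi-(a_j-\alpha)|=3\delta/2$. Then $A_j+A_j'$ bounds an annulus in $N_j$,
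on which $\omega$ and $F=f_j+wh_j$ are holomorphic. We have $q=F+\beta_j$ on
$A_j$ and $q=F-\beta_j$ on $A_j'$, so Cauchy's theorem gives
$\oint_{A_j+A_j'}q\omega=2\beta_j\oint_{A_j}\omega$. The residue theorem on
the part of $S$ outside these $2g$ circles now reads
\[
\xi(\omega)=-2\pi i\,(\res_{P_0}q\omega+\res_{P_\infty}q\omega).
\]
The condition $\rho^*\omega=-\bar\omega$ implies
$\res_{P_\infty}\zeta\omega=-\overline{\omega(P_0)}$. Thus, if
$q-c\zeta^{-1}-c'\zeta\in H(S)$, then
$\xi(\omega)=-2\pi i\,\bigl(c\,\omega(P_0)-c'\,\overline{\omega(P_0)}\bigr)$.
Both claims follow.
\end{proof}

\begin{prop}
\label{prop:solve}
For $(\theta,t)$ near $(a,0)$, equation \eqref{eq:glue} has exactly one
solution with $q(O_k)=\eps^k$ for $k=0,1,2$, and this solution is real
analytic in $(\theta,t)$. If $t>0$ and
$\beta=(\beta_1,\ldots,\beta_g)\in\Q(\eps)^g$, then $W_X$ is rational.
\end{prop}

\begin{proof}
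Consider the bounded linear operator
\[
T_{\theta,t}:\ \caB\oplus\bigoplus_j\bigl(H(D_j)^2\oplus\C\bigr)
\longrightarrow\C^3\oplus\bigoplus_jH(U_j)^2
\]
which records the three values $q(O_k)$ and the $2g$ differences between the
two sides of \eqref{eq:glue}. By \eqref{eq:w} it depends analytically on
$(\theta,t)$. Invertible operators form an open set on which inversion is
analytic, so for the first statement it suffices to show that $T_{a,0}$ is
bijective.

At $(a,0)$ we have $w_j=\phi-a_j$. Every pair of functions in $H(D_j)$ then
has the form $f_j\pm(\beta_j+w_jh_j)$ for exactly one $(f_j,h_j,\beta_j)$. We
must therefore show that, given $G_j^\pm\in H(U_j)$, there is a unique
$q\in\caB$ with prescribed values at the $O_k$ such that each
$q(\phi\pm\alpha)-G_j^\pm(\phi)$ extends to an element of $H(D_j)$. Note
that
\begin{equation}
\label{eq:interp}
\text{evaluation at $O_0,O_1,O_2$ maps
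$\C\zeta^{-1}\oplus\C\oplus\C\zeta$ isomorphically onto $\C^3$.}
\end{equation}
The difference of two solutions extends over all the removed discs, so it
lies in $\C\zeta^{-1}\oplus\C\oplus\C\zeta$ and is zero by \eqref{eq:interp}.
For existence, view $G_j^\pm$ as a function on the image of $U_j\pm\alpha$ in
the $\zeta$-plane. Cauchy's formula splits it into an inner part, holomorphic
on the image of $D_j\pm\alpha$, and an outer part, holomorphic on the sphere
outside the corresponding removed disc. Both are bounded, since their sum is
bounded and each is holomorphic across one of the two boundary curves. Let
$q$ be the sum of the $2g$ outer parts, with its values at the $O_k$
corrected by \eqref{eq:interp}.

For the second statement write $2\beta_j=x_j+\eps y_j$ with $x_j,y_j\in\Q$.
As $\eps^2=-1-\eps$, the vector in Lemma~\ref{lem:recip} is $\xi=x+\eps y$,
where
\[
x=\sum_jx_jA_j+C_0-C_2,\qquad y=\sum_jy_jA_j+C_1-C_2 .
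\]
Hence $W_X$ contains the independent rational vectors $x$ and $y$.
\end{proof}

From now on $q,f_j,h_j,\beta_j$ denote the solution given by
Proposition~\ref{prop:solve}.

\section{Variation of periods.}

At $t=0$ the solution has $q=\zeta$. Half the difference of the two equations
\eqref{eq:glue} is then $\beta_j+(\phi-\theta_j)h_j=ie^{i\phi}\sin\alpha$,
so that
\begin{equation}
\label{eq:zero}
\beta_j=ie^{i\theta_j}\sin\alpha,\qquad
h_j=\beta_j\,\frac{e^{i(\phi-\theta_j)}-1}{\phi-\theta_j}.
\end{equation}
In particular, along $t=0$ we have
$\partial\arg\beta_m/\partial\theta_j=\delta_{mj}$ and
$\partial\log|\beta_m|/\partial\theta_j=0$. The differential of
$(\theta,t)\mapsto\beta$ at $(a,0)$ is thus block triangular in polar
coordinates. It is invertible if and only if the $g\times g$ matrix
\[
M_{mj}=\frac{\partial\log|\beta_m|}{\partial t_j}(a,0)
\]
is invertible.

\begin{prop}
\label{prop:derivs}
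We have $M_{jj}=1/4$ and, for $m\neq j$,
\[
M_{mj}=\frac38\,\sin\bigl(2(a_m-a_j)\bigr)
\left(\cot\frac{3(a_m-a_j)}{2}+\cot\frac{3a_j}{2}\right).
\]
\end{prop}

\begin{proof}
Fix $j$, put $s=\phi-a_j$, and let a dot denote $\partial/\partial t_j$ at
$(a,0)$. Differentiating \eqref{eq:glue} with the help of \eqref{eq:w} gives
\begin{equation}
\label{eq:dot}
\dot q(\phi\pm\alpha)=\dot f_m\pm
\Bigl(\dot\beta_m+(\phi-a_m)\dot h_m+\delta_{mj}\frac{h_j}{2s}\Bigr),
\qquad\phi\in U_m,
\end{equation}
and by \eqref{eq:zero}
\begin{equation}
\label{eq:laurent}
\frac{h_j}{2s}=\beta_j\Bigl(\frac{i}{2s}-\frac14+O(s)\Bigr).
\end{equation}
So $\dot q$ extends to a rational function of $\zeta$. It has at most simple
poles at $\zeta=0,\infty$. Its only other poles are simple ones at
$s=\pm\alpha$, with residues $\pm i\beta_j/2$ in the coordinate $\phi$. It
also vanishes at the $O_k$. By \eqref{eq:interp} these properties determine
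$\dot q$, and therefore
\[
\dot q=\frac{i\beta_j}{2}\,\frac{\sin s}{\sin\alpha}\,K(\phi),\qquad
K(\phi)=\frac32\Bigl(\cot\frac{3s}{2}+\cot\frac{3a_j}{2}\Bigr).
\]
Indeed, $K$ has period $\alpha$, is finite at $\zeta=0,\infty$, vanishes at
$\phi=0$, and has simple poles of residue $1$ at $s\in\alpha\Z$; the factor
$\sin s$ cancels the pole at $s=0$.

Half the difference of the two equations \eqref{eq:dot} now becomes
\[
\dot\beta_m+(\phi-a_m)\dot h_m+\delta_{mj}\frac{h_j}{2s}
=\frac{i\beta_j}{2}\,K(\phi)\cos s,
\]
an identity between meromorphic functions on $D_m$. For $m=j$ we compare
constant terms at $s=0$, using \eqref{eq:laurent}. For $m\neq j$ we set
$\phi=a_m$ and use $\beta_j/\beta_m=e^{-i(a_m-a_j)}$. This gives
\[
\frac{\dot\beta_j}{\beta_j}=\frac14+\frac{3i}{4}\cot\frac{3a_j}{2},\qquad
\frac{\dot\beta_m}{\beta_m}=\frac i2\,e^{-i(a_m-a_j)}K(a_m)\cos(a_m-a_j).
\]
The real parts are the stated values of $M_{jj}$ and $M_{mj}$.
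\end{proof}

\section{Asymptotics.}

It remains to choose $a$. We place the nodes close together, or in two
opposite clusters in the Lagrangian case. For $g=2p$, call $(\theta,t)$
\emph{symmetric} if $\theta_{j+p}=\theta_j+\pi$ and $t_{j+p}=t_j$ for
$j=1,\ldots,p$.

\begin{prop}
\label{prop:limit}
\begin{enumerate}
\item[(i)] If $a_1,\ldots,a_g$ are distinct and sufficiently close to
$\pi/2$, then $(\theta,t)\mapsto\beta\in\C^g$ is a local diffeomorphism at
$(a,0)$.
\item[(ii)] Let $g=2p$ and $a_{j+p}=a_j+\pi$. If $a_1,\ldots,a_p$ are
distinct and sufficiently close to $\pi/2$, then the restriction of
$(\theta,t)\mapsto(\beta_1,\ldots,\beta_p)\in\C^p$ to symmetric parameters is
a local diffeomorphism at $(a,0)$.
\end{enumerate}
\end{prop}

\begin{proof}
In both cases the points $e^{3ia_j}$ are distinct and near $\pm i$. So the
construction of section 2 applies, and $\cot(3a_j/2)$ stays bounded.

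(i) Since $\frac38\sin(2s)\cot(3s/2)\to\frac12$ as $s\to0$,
Proposition~\ref{prop:derivs} shows that, as all the $a_j$ tend to $\pi/2$,
\begin{equation}
\label{eq:limit}
4M\longrightarrow
\begin{pmatrix}
1&2&\cdots&2\\
2&1&\cdots&2\\
\vdots&\vdots&\ddots&\vdots\\
2&2&\cdots&1
\end{pmatrix}.
\end{equation}
This matrix acts as $2g-1$ on $(1,\ldots,1)$ and as $-1$ on the orthogonal
complement, so it is invertible.

(ii) The differential is again block triangular, and now we need the
$p\times p$ matrix $(M_{mj}+M_{m,j+p})$ to be invertible. As
$a_1,\ldots,a_p\to\pi/2$ we have $a_m-a_{j+p}\to-\pi$, so $M_{m,j+p}\to0$.
Hence four times this matrix tends to the $p\times p$ version of
\eqref{eq:limit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:genus}]
Fix $a$ as in Proposition~\ref{prop:limit}(i). The parameters near $(a,0)$
with $t>0$ are mapped by $\beta$ bijectively onto a non-empty open subset of
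$\C^g$. This subset contains a countable infinity of points of $\Q(\eps)^g$.
By Proposition~\ref{prop:solve} and Theorem~\ref{th:data}(i), each of the
corresponding curves $X(\theta,t)$ yields minimal tori. Different parameters
give different branch values \eqref{eq:branch}, and hence non-congruent tori
by Theorem~\ref{th:data}(iii).

Now let $g=2p$, fix $a$ as in Proposition~\ref{prop:limit}(ii), and take
$(\theta,t)$ symmetric with $t>0$. The map $\zeta\mapsto-\zeta$ of $S$
extends to $X$, exchanging $(\phi,w)\in N_j$ with $(\phi+\pi,w)\in N_{j+p}$.
This is an involution of the kind required in Theorem~\ref{th:data}(ii). The
function $q(\zeta)+q(-\zeta)$ has no poles, and it solves \eqref{eq:glue}
with $\beta_j+\beta_{j+p}$ in place of both $\beta_j$ and $\beta_{j+p}$.
Lemma~\ref{lem:recip} therefore gives $\beta_{j+p}=-\beta_j$. So $W_X$ is
rational as soon as $(\beta_1,\ldots,\beta_p)\in\Q(\eps)^p$. By
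Proposition~\ref{prop:limit}(ii) this holds for a countable infinity of
symmetric parameters with $t>0$. As before, the resulting minimal Lagrangian
tori are non-congruent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dim}]
We count line bundles as in \cite{McI03,CM}. Let $X$ be one of the curves
just found. The cover $\lambda$ has degree three and a simple branch point,
so it has no non-trivial automorphisms. Since $W_X$ is rational, its image in
$J_R$ is a closed subtorus $Z$ of dimension at most two. By
Theorem~\ref{th:data}(iii), different $Z$-orbits in $\caN$ give non-congruent
tori. A small $(g-2)$-disc in $\caN$ meeting each orbit at most once gives
the first family. In the Lagrangian case we take such a disc, of dimension
$p-2$, inside the $p$~dimensional translate provided by
Theorem~\ref{th:data}(ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Car} E. Carberry, \emph{Minimal tori in $S^3$}, Pacific J. Math.
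233 (2007), 41--69.

\bibitem{CM} E. Carberry and I. McIntosh, \emph{Minimal Lagrangian 2-tori in
$\CP^2$ come in real families of every dimension}, J. London Math. Soc. (2)
69 (2004), 531--544; arXiv:math/0308031.

\bibitem{CasU} I. Castro and F. Urbano, \emph{New examples of minimal
Lagrangian tori in the complex projective plane}, Manuscripta Math. 85
(1994), 265--281.

\bibitem{EKT} N. Ercolani, H. Kn\"orrer and E. Trubowitz,
\emph{Hyperelliptic curves that generate constant mean curvature tori in
$\R^3$}, in: Integrable systems (Luminy, 1991), Progr. Math. 115,
Birkh\"auser, 1993, 81--114.

\bibitem{Fay} J. Fay, \emph{Theta functions on Riemann surfaces}, Lecture
Notes in Math. 352, Springer, 1973.

\bibitem{GS} P. Grinevich and M. Schmidt, \emph{Period preserving
nonisospectral flows and the moduli space of periodic solutions of soliton
equations}, Physica D 87 (1995), 73--98.

\bibitem{GKN} S. Grushevsky, I. Krichever and C. Norton,
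\emph{Real-normalized differentials: limits on stable curves},
arXiv:1703.07806.

\bibitem{Has} M. Haskins, \emph{The geometric complexity of special
Lagrangian $T^2$-cones}, Invent. Math. 157 (2004), 11--70.

\bibitem{Hit} N. Hitchin, \emph{Harmonic maps from a 2-torus to the
3-sphere}, J. Differential Geom. 31 (1990), 627--710.

\bibitem{HN} X. Hu and C. Norton, \emph{General variational formulas for
Abelian differentials}, arXiv:1706.05366.

\bibitem{Jag} C. Jaggy, \emph{On the classification of constant mean
curvature tori in $\R^3$}, Comment. Math. Helv. 69 (1994), 640--658.

\bibitem{Joy} D. Joyce, \emph{Special Lagrangian 3-folds and integrable
systems}, arXiv:math/0101249.

\bibitem{KP} S. Kuksin and J. P\"oschel, \emph{Invariant Cantor manifolds of
quasi-periodic oscillations for a nonlinear Schr\"odinger equation}, Ann. of
Math. 143 (1996), 149--179.

\bibitem{McI95} I. McIntosh, \emph{A construction of all non-isotropic
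harmonic tori in complex projective space}, Internat. J. Math. 6 (1995),
831--879.

\bibitem{McI96} I. McIntosh, \emph{Two remarks on the construction of
harmonic tori in $\CP^n$}, Internat. J. Math. 7 (1996), 515--520.

\bibitem{McI01} I. McIntosh, \emph{Harmonic tori and generalised Jacobi
varieties}, Comm. Anal. Geom. 9 (2001), 423--449; arXiv:math/9906076.

\bibitem{McI03} I. McIntosh, \emph{Special Lagrangian cones in $\C^3$ and
primitive harmonic maps}, J. London Math. Soc. (2) 67 (2003), 769--789;
arXiv:math/0201157.

\bibitem{Ogi} R. Ogilvie, \emph{Whitham deformations of nodal spectral curves
of the sinh-Gordon equation}, arXiv:2610.40197.

\end{thebibliography}

\end{document}
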